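# Four agents per vertex: a short proof that multiagent path finding is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravantes, Knop, Křišťan, Melissinos and Opler proved that Multiagent Path Finding is W[1]-hard parameterised by the number of agents plus the maximum degree. Their proof starts from a hardness theorem for disjoint paths in acyclic digraphs. We give a short proof directly from Clique. The graph is a grid with bridges placed according to an adjacency matrix and its mirror images. Correctness comes down to one cycle of four inequalities. The proof gives maximum degree 3 and works whether or not swaps are allowed.

## 1. Introduction

An instance of **Multiagent Path Finding (MAPF)** consists of an undirected graph $G$, an integer $\ell$ called the *makespan*, and $k$ agents with distinct start vertices and distinct target vertices. In each turn, every agent waits or moves to an adjacent vertex. No two agents may occupy the same vertex at the same time. The question is whether some schedule puts every agent on its target after $\ell$ turns. In one version of the problem two agents may *swap* positions along an edge in one turn, and in the other they may not.

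We reprove the main hardness theorem of [1]. We state it with the degree bound that the proof in [1] provides.

**Theorem 1** ([1, Theorem 1]). *With or without swaps, MAPF is W[1]-hard parameterised by $k$, even on graphs of maximum degree 3. In particular, it is W[1]-hard parameterised by $k+\Delta(G)$.*

### Previous work

The proof in [1] starts from the W[1]-hardness of disjoint shortest paths in acyclic digraphs, citing Lochet [2]. It orders the digraph topologically and inserts binary trees to reduce the degrees. It then subdivides edges across layers and sublayers to synchronise the agents.

The underlying hardness goes back to Slivkins [3], who encodes a clique of size $h$ by $\Theta(h^2)$ paths through an array of gadgets. Chitnis [4] gave another proof of hardness for disjoint paths in acyclic digraphs. It starts from Grid Tiling with $\le$, whose hardness takes two more reductions from Clique ([5]; [6, Theorem 14.30]). Recently, Bentert, Eiben, Fomin and Golovach [7] obtained the analogue of Theorem 1 for agents that may enter late and that disappear on arrival.

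There are also direct grid reductions from Clique to Disjoint Shortest Paths [8, 9, 10]. They do not by themselves prove Theorem 1, because agents whose paths intersect may pass the intersection at different times. Layering the graph synchronises the agents. However, it also gives all forward routes the same length, so length no longer keeps a path on one line of the grid.

### What is new

We let the agents drift between grid lines, and we reflect the adjacency matrix in both axes. Four agents represent each clique vertex. The reflections force them to trace an exact rectangle. Any two of these rectangles cross, and the crossing tests an edge. The same agents therefore choose the vertices, keep the choices consistent and check the edges.

This replaces the whole chain of reductions by one construction, which is layered and has degree 3 from the start. No theorem on disjoint paths or grid tiling is used. The only outside fact is that Clique, parameterised by the clique size, is W[1]-hard [11].

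Some ingredients are borrowed. Grids whose crossings are shared or separated according to the input appear in [4, 8, 9]. Forcing equality by a cycle of inequalities is a familiar device; compare [5, 12]. The contribution is the mirrored arrangement and the resulting direct proof, which I have not found in the literature.

We use Clique in its standard multicoloured form. The input is a graph $H$ on $\{1,\dots,n\}$ whose vertex set is split into nonempty intervals $V_1<V_2<\dots<V_h$, each an independent set. The question is whether $H$ has a clique of size $h$. To put a Clique instance $(F,h)$ in this form, take $h$ copies of $V(F)$, and join two vertices in different copies when their originals are adjacent in $F$.

Theorem 1 follows at once from the next statement.

**Theorem 2.** *From $H$ one can construct, in polynomial time, a MAPF instance with $4h$ agents and makespan $8n+2$, on a graph with $O(n^2)$ vertices and maximum degree 3, such that:*

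* **(a)** *if $H$ has a clique of size $h$, then there is a schedule in which the agents follow vertex-disjoint paths, and hence never swap;*
* **(b)** *if there is a schedule, even one with swaps, then $H$ has a clique of size $h$.*

## 2. Proof of Theorem 2

### The construction

**Labels and bridges.** Take the grid of integer points $(x,y)$ with $-2n\le x,y\le 4n$. Its *core* is the square $1\le x,y\le 2n$. Label the columns and rows that meet the core by vertices of $H$:

$$
\begin{aligned}
\text{columns } x=1,\dots,2n:&\qquad 1,2,\dots,n,\;n,\dots,2,1;\\
\text{rows } y=1,\dots,2n:&\qquad n,\dots,2,1,\;1,2,\dots,n.
\end{aligned}
$$

A *bridge* is a core point whose row label and column label are equal or adjacent in $H$.

**The graph.** For each row and each column of the grid, take a separate path. It has two consecutive vertices $z^-,z^+$ for each point $z$ of that line, with the points in increasing order. Each point $z$ thus has a horizontal and a vertical copy of the edge $z^-z^+$. Unless $z$ is a bridge, merge these copies into one edge, identifying $z^-$ with $z^-$ and $z^+$ with $z^+$.

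The resulting graph $G$ has $O(n^2)$ vertices. Its maximum degree is 3, because an end of a merged edge has at most one further neighbour on each of its two paths.

**The agents.** The columns with labels in $V_i$ form two strips, $W_i$ in the west half and $E_i$ in the east half. The rows with labels in $V_i$ likewise form a south strip $S_i$ and a north strip $N_i$. From west to east, and from south to north, the strips come in the orders

$$
W_1,\dots,W_h,E_h,\dots,E_1
\qquad\text{and}\qquad
S_h,\dots,S_1,N_1,\dots,N_h. \tag{1}
$$

Create one agent for each strip, and give it the name of the strip. Put $L=4n+1$ and $\ell=2L$.

* The *row agent* of the strip $p\le y\le q$ goes from $(-p,p)^-$ to $(L-q,q)^-$.
* The *column agent* of the strip $p\le x\le q$ goes from $(p,-p)^-$ to $(q,L-q)^-$.

These points are distinct and lie outside the core, so each start and target is a well-defined vertex of $G$.

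```
          W1    W2    E2    E1
          1 2   3 4   4 3   2 1

 N2  4    . .   . o   o .   . .
     3    . *   o .   . o   * .

 N1  2    . o   * .   . *   o .
     1    o .   . .   . .   . o

 S1  1    o .   . .   . .   . o
     2    . o   * .   . *   o .

 S2  3    . *   o .   . o   * .
     4    . .   . o   o .   . .
```

**Figure 1.** The core for $V_1=\{1,2\}$, $V_2=\{3,4\}$ and the single edge $\{2,3\}$. Bridges are marked `o` for equal labels and `*` for adjacent labels.

### (a) A clique gives a schedule

Let $v_1,\dots,v_h$ be a clique, with $v_i\in V_i$. Each of the row agents $S_i,N_i$ goes north to the row of its strip labelled $v_i$, then east to the column of its target, then north to its target. The column agents $W_i,E_i$ do the same with the two coordinates exchanged. Each route takes $L$ grid steps and turns only outside the core, so it gives a path of length $\ell$ in $G$.

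Every route stays in its own strip. Hence two routes can share a point only if one belongs to a row agent, the other belongs to a column agent, and the point lies in the core. Both labels of such a point belong to the clique, so the point is a bridge. There the row agent uses the horizontal copy and the column agent uses the vertical copy. The paths are therefore vertex-disjoint.

### (b) A schedule gives a clique

**Step 1: agents move only north and east.** For $z=(x,y)$, give each copy of $z^-$ the level $2(x+y)$ and each copy of $z^+$ the level $2(x+y)+1$. Every edge joins consecutive levels. All starts have level $0$ and all targets have level $\ell$, so every agent must gain one level in every turn.

Thus at time $2t$ every agent is on a copy of some $(x,y)^-$ with $x+y=t$, and in the next two turns it moves one grid step north or east. Its coordinates never decrease. Since it starts and ends in its strip, it stays there throughout.

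**Step 2: every row agent meets every column agent at a bridge.** Let their strips be $p\le y\le q$ and $p'\le x\le q'$. At time $2t$, subtract the column agent's $x$-coordinate from the row agent's. This difference is $-p-p'<0$ for $t=0$ and $L-q-q'>0$ for $t=L$. It changes by at most 1 when $t$ increases by 1, so it vanishes for some $t$. Both agents have $x+y=t$, so they are then on copies of the same $z^-$. They do not collide, so $z$ is a bridge.

Fix one such meeting for each pair of a row agent and a column agent. By Step 1, each agent has its meetings in the order given by (1).

**Step 3: the four agents of $V_i$ agree on a vertex.** At the four meetings among $S_i,N_i,W_i,E_i$, both labels lie in the independent set $V_i$. Each meeting is at a bridge, so its two labels are equal. Name these common values as follows:

$$
\begin{array}{c|cc}
 & W_i & E_i\\ \hline
N_i & d & c\\
S_i & a & b
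\end{array}
$$

By Step 1 and the labelling, the row label of $S_i$ and the column label of $E_i$ never increase. This gives $a\ge b$ and $b\ge c$. The row label of $N_i$ and the column label of $W_i$ never decrease. This gives $c\ge d$ and $d\ge a$. Hence

$$
a\ge b\ge c\ge d\ge a,
$$

and all four values are one vertex $v_i\in V_i$.

**Step 4: these vertices form a clique.** Let $i<j$. By (1), agent $N_i$ meets $E_j$ after $W_i$ and before $E_i$. Its row label is monotone and equals $v_i$ when it meets $W_i$ and $E_i$. So it also equals $v_i$ when it meets $E_j$.

Likewise, $E_j$ meets $N_i$ after $S_j$ and before $N_j$, so its column label at that meeting is $v_j$. The meeting point of $N_i$ and $E_j$ is therefore a bridge with the distinct labels $v_i$ and $v_j$. Hence $v_i$ and $v_j$ are adjacent in $H$.

This proves Theorem 2, and with it Theorem 1. ∎

## 3. Two consequences of the same instances

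**Other timing rules.** By the level count, no agent can reach its target in fewer than $\ell$ turns. So the sum of the arrival times is at most $k\ell$ exactly when all agents arrive at time $\ell$. This gives Theorem 1 for the sum-of-arrival-times objective. For the same reason, allowing agents to enter late and disappear on arrival changes nothing. This recovers the hardness for parameter $k$ on subcubic graphs in [7].

**Disjoint paths in acyclic digraphs.** Orient every edge of $G$ towards its higher level. A directed path from a start reaches a vertex of level $t$ after exactly $t$ steps. Schedules are therefore exactly the systems of vertex-disjoint directed paths joining the starts to their targets. So the argument also proves the W[1]-hardness of disjoint paths in acyclic digraphs [3], on which the original proof of Theorem 1 rests.
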